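\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\KK}{\mathbf K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\Leff}{\Lambda_{\mathrm{eff}}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Toric height zeta functions without residues]
{Height zeta functions of toric varieties without residues}
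\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Batyrev and Tschinkel on the
first pole of the height zeta function of a toric variety over a number
field, for any torus and any big line bundle. The analytic continuation
comes from a telescoping identity. The exact order of the pole is read
off from the trivial character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field, $T$ an algebraic torus of positive dimension
over $F$, not necessarily split, and $X$ a smooth projective toric
variety with open orbit $T$. A line bundle $L$ on $X$ has a canonical
metrization $\cL$ \cite{BT1}. The resulting height $H_\cL$ on $T(F)$ is
written out in Section 4. Put
\[
N(T,\cL,B)=\#\{x\in T(F)\mid H_\cL(x)\le B\},
\]
\[
Z(T,\cL,s)=\sum_{x\in T(F)}H_\cL(x)^{-s}.
\]
These two functions are linked by Delange's Tauberian theorem.

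\begin{theo}[\cite{Del}]\label{tauber}
Let $a>0$ and let $b\ge1$ be an integer. Suppose that $Z(T,\cL,s)$
converges for $\Re s>a$ and equals $g(s)(s-a)^{-b}+h(s)$ there, with
$g,h$ holomorphic for $\Re s\ge a$ and $g(a)\ne0$. Then
\[
N(T,\cL,B)\sim\frac{g(a)}{a\,(b-1)!}\,B^a(\log B)^{b-1}
\qquad(B\to\infty).
\]
\end{theo}

\begin{dfn}
Let $\Leff\subset \Pic(X)_\R=NS(X)_\R$ be the cone of effective
divisors and $K_X$ the canonical bundle. For $[L]$ in the interior of
$\Leff$, set
\[
a(L)=\inf\{a\in\R\mid a[L]+[K_X]\in\Leff\},
\]
and let $b(L)$ be the codimension of the smallest face of $\Leff$
containing $a(L)[L]+[K_X]$.
\end{dfn}

Our purpose is to give a simple proof of the following result of
Batyrev and Tschinkel.

\begin{theo}\label{main}
Suppose that $[L]$ lies in the interior of $\Leff$. Then $a(L)>0$,
$b(L)\ge1$, and $Z(T,\cL,s)$ converges absolutely for $\Re s>a(L)$.
There are $\delta>0$ and a function $g$, holomorphic for
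$\Re s>a(L)-\delta$, such that
\[
Z(T,\cL,s)=\frac{g(s)}{(s-a(L))^{b(L)}},\qquad g(a(L))>0.
\]
\end{theo}

This contains \cite[Theorem 1.4]{BT2}, in which one may take $h=0$.
Theorem \ref{tauber} now gives:

\begin{coro}
As $B\to\infty$,
\[
N(T,\cL,B)\sim\frac{g(a(L))}{a(L)\,(b(L)-1)!}\,
B^{a(L)}(\log B)^{b(L)-1}.
\]
\end{coro}

The proof in \cite{BT2} writes the zeta function as an integral over
automorphic characters and then has two hard steps. The first is to
continue this integral. It is done by iterated residues, keeping track
of polar hyperplanes and characteristic functions of cones; see also
\cite{BT3,ST,CLT,Bou}. The second is to show that the many characters
contributing to the pole do not cancel. It takes a second Poisson
formula, weak approximation, and an Euler product computed on a
desingularized auxiliary fan. Santens \cite{San} simplified the residue
calculus by passing to universal torsors. This needs more geometry and,
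for general $L$, again a second Poisson formula. The recent work
\cite{TTT} obtains the anticanonical counting asymptotic by comparing
rational points with adelic volumes.

We keep the starting point of \cite{BT1,BT2,BT3}, namely the Poisson
formula and the comparison with Hecke $L$-functions, and replace both
hard steps.

For the continuation, the poles of the integrand are given by forms
$z+l_j(w)$. If all $l_j$ are positive at some vector, the contour can
be moved in that direction without meeting a pole. If not, $z$ is a
convex combination of the forms $z+l_j(w)$, and one of them can be
removed at the cost of a simple pole at $z=0$. Removing a denominator
by means of a linear relation is a familiar device for partial
fractions on hyperplane arrangements \cite{BV,SV}; we use an
exponential form of it.

For the nonvanishing, translation by a compact set of adeles changes
heights by a bounded factor. Hence for real $s$ the zeta function is at
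least a constant times the contribution of the trivial character. On
the subtorus introduced in \cite{BT2}, a change of scale evaluates this
contribution.

Beyond textbook analysis and toric geometry, we use only classical
facts on adelic tori (Proposition \ref{tori}) and the convexity bound
for Hecke $L$-functions (Proposition \ref{hecke}). We do not compute
$g(a(L))$, whose value is not part of the theorem.

\medskip
Section 2 contains the two analytic statements on which the proof
rests. Section 3 collects what we need about characters of tori.
Section 4 translates the hypothesis on $L$ into a property of a
piecewise linear function. Theorem \ref{main} is proved in Section 5.
The appendix supplies an elementary estimate for the archimedean
places.

\section{Two technical theorems}

Let $V$ be a real vector space of finite dimension, possibly zero, with
a norm and a Haar measure $dy$. Let $l_1,\dots,l_k$, $k\ge1$, be linear
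forms on $V$; they may vanish or coincide. For
$A\subset\{1,\dots,k\}$, let $b(A)$ be the dimension of the space of
relations
\[
\Bigl\{c\in\R^A\Bigm|\sum_{j\in A}c_jl_j=0\Bigr\}.
\]
For $\e>0$ consider the tube
\[
\Omega_\e=\{(z,w)\in\CC\times V_\CC\mid |\Re z|<\e,\ \|\Re w\|<\e\}
\]
and the functions $u_j=u_j(z,w)=z+l_j(w)$.

\begin{dfn}
A holomorphic function $f$ on $\Omega_\e$ is \emph{dominated} if for
every $R>0$ there is an integrable function $\psi$ on $V$ such that
$|f(z,w)|\le\psi(\Im w)$ whenever $(z,w)\in\Omega_\e$ and $|z|\le R$.
For such $f$ we put
\[
S_A(f;z)=\int_Vf(z,iy)\prod_{j\in A}
\Bigl(1+\frac1{u_j(z,iy)}\Bigr)\,dy .
\]
This function is holomorphic for $0<\Re z<\e$. When
$A=\{1,\dots,k\}$ we write $S(f;z)$ and $b$ for $S_A(f;z)$ and $b(A)$.
\end{dfn}

The use of $1+1/u_j$ rather than $1/u_j$ follows \cite{CLT}.

\begin{theo}\label{cont}
There is $\delta>0$ such that, for all $A$ and all dominated $f$, the
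function $z^{b(A)}S_A(f;z)$ extends holomorphically to the strip
$-\delta<\Re z<\e$.
\end{theo}

\begin{proof}
Call $A$ \emph{one-sided} if there is $p_A\in V$ with $l_j(p_A)>0$ for
all $j\in A$. For each such $A$ fix $p_A$ with $\|p_A\|<\e$, taking
$p_\emptyset=0$. Choose $\delta\in(0,\e)$ smaller than all the numbers
$l_j(p_A)$, $j\in A$. Let $\theta>0$. We show by induction on $|A|$
that, for every dominated $f$,
\begin{equation}\label{claim}
(1-e^{-\theta z})^{b(A)}S_A(f;z)
\text{ extends holomorphically to the strip.}
\end{equation}

Suppose that $A$ is one-sided, and put $p=p_A$. For $0<\Re z<\e$ we
have
\begin{equation}\label{shift}
S_A(f;z)=\int_Vf(z,p+iy)\prod_{j\in A}
\Bigl(1+\frac1{z+l_j(p)+il_j(y)}\Bigr)\,dy .
\end{equation}
To see this, assume $p\ne0$ and let $y_0$ run over a complement of
$\R p$. At $w=iy_0+\zeta p$, the function $f\prod_{j\in A}(1+1/u_j)$ is
holomorphic in $\zeta$ for $0\le\Re\zeta\le1$, and it is
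$O(\psi(y_0+(\Im\zeta)p))$. For almost all $y_0$ this majorant is
integrable in $\Im\zeta$, so it tends to zero along suitable sequences
$\Im\zeta\to\pm\infty$. By Cauchy's theorem the integrals over
$\Re\zeta=0$ and $\Re\zeta=1$ agree. Integrating over $y_0$ gives
\eqref{shift}. The right side of \eqref{shift} is holomorphic for
$-\delta<\Re z<\e$, so \eqref{claim} holds.

Suppose that $A$ is not one-sided. By the separation theorem, $0$ lies
in the convex hull of the $l_j$, $j\in A$. So there are $c_j\ge0$ with
$\sum_{j\in A}c_jl_j=0$ and $\sum_{j\in A}c_j=\theta$. Then
$\theta z=\sum_{j\in A}c_ju_j$, and telescoping gives
\[
1-e^{-\theta z}=\sum_{j\in A,\ c_j>0}(1-e^{-c_ju_j})
\prod_{h\in A,\ h<j}e^{-c_hu_h}.
\]
Consequently
\[
(1-e^{-\theta z})\,S_A(f;z)
=\sum_{j\in A,\ c_j>0}S_{A\setminus\{j\}}(m_jf;z),
\]
where
\[
m_j=\Bigl(1+\frac1{u_j}\Bigr)(1-e^{-c_ju_j})
\prod_{h\in A,\ h<j}e^{-c_hu_h}.
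\]
The singularity of $m_j$ along $u_j=0$ is removable, and the real parts
of all $u_h$ are bounded on $\Omega_\e$. Thus $m_j$ is holomorphic and
bounded, and $m_jf$ is dominated. Moreover $c_j>0$ implies
$b(A\setminus\{j\})=b(A)-1$. So \eqref{claim} follows from the
induction hypothesis.

By \eqref{claim} with $\theta=1$, the function $S_A(f;z)$ is
meromorphic in the strip. Its poles have order at most $b(A)$ and lie
in $2\pi i\Z$. Taking $\theta=\sqrt2$ excludes all of them except
$z=0$.
\end{proof}

\begin{theo}\label{limit}
Suppose that $l_1,\dots,l_k$ span $V^*$ and satisfy a relation
$\sum c_jl_j=0$ with all $c_j>0$. Let $f$ be dominated, with $f(0,0)>0$
and with $f(z,iy)$ bounded for $0<z<\e$, $y\in V$. Then
\[
\lim_{z\to0^+}z^bS(f;z)>0 .
\]
\end{theo}

\begin{proof}
The function $P(y)=\prod_j(1+il_j(y))^{-1}$ is integrable on $V$.
Indeed, on the set where $|l_h(y)|$ is the largest of the $|l_j(y)|$,
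\[
|P(y)|\le\prod_{j\ne h}|1+il_j(y)|^{-1-1/k},
\]
and the forms $l_j$, $j\ne h$, include a basis of $V^*$ because
$c_h\ne0$.

Let $\mu$ be the image of the measure $e^{-x_1-\dots-x_k}dx$ on
$\R_{>0}^k$ under the linear surjection $\R^k\to V^*$,
$x\mapsto\sum x_jl_j$. The Fourier transform of $\mu$ is $P$. Hence
$\mu$ has a continuous density, whose value at $0$ is a positive
multiple of $\int_VP$. The interior point $c$ of the orthant maps to
$0$, so near $0$ the measure $\mu$ is at least a positive multiple of
Lebesgue measure. Therefore $\int_VP>0$.

Expanding $\prod_ju_j^{-1}=\prod_j\bigl((1+u_j^{-1})-1\bigr)$, we get
\[
z^b\int_V\frac{f(z,iy)\,dy}{\prod_j(z+il_j(y))}
=\sum_A(-1)^{k-|A|}z^bS_A(f;z).
\]
A proper subset $A$ does not support the relation $c$, so $b(A)<b$. By
Theorem \ref{cont}, its term tends to $0$ as $z\to0^+$. On the left,
replace $y$ by $zy$. Since $b=k-\dim V$, the left side becomes
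$\int_Vf(z,izy)P(y)\,dy$. By dominated convergence it tends to
$f(0,0)\int_VP>0$.
\end{proof}

\section{Characters of algebraic tori}

Let $E/F$ be a finite Galois extension splitting $T$, with group $G$.
Let $M$ and $N$ be the $G$-lattices of characters and cocharacters of
$T$, and let $\A$ be the ring of adeles of $F$. For each place $v$ of
$F$ choose a place of $E$ above it, with decomposition group $G_v$, and
extend the normalized absolute value $|\cdot|_v$ of $F_v$ to that
completion of $E$. Define a homomorphism
\[
\lambda_v:T(F_v)\to N_\R^{G_v},\qquad
\langle m,\lambda_v(x)\rangle=-\log|m(x)|_v\quad(m\in M),
\]
and let $\KK_v$ be its kernel and $N_v$ its image. For finite $v$, let
$\varpi_v$ be a uniformizer and $q_v$ the order of the residue field.

From now on $V=M_\R^G$; this space is dual to $N_\R^G$. For
$w\in V_\CC$ and $x\in T(\A)$ put
\[
\omega_w(x)=\exp\Bigl(-\sum_v\langle w,\lambda_v(x_v)\rangle\Bigr),
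\]
and let $T^1$ be the common kernel of the $\omega_w$. The following
facts are classical; see \cite{Ono} and \cite[Chapters 3, 5]{PR}.

\begin{prop}\label{tori}
{\rm(i)} The group $\KK=\prod_v\KK_v$ is the largest compact subgroup
of $T(\A)$, and $T(\A)/\KK=\bigoplus_vN_v$. The subgroup
$N_\infty=\bigoplus_{v\mid\infty}N_v$ is open in this quotient.

{\rm(ii)} If $v$ is archimedean, $N_v=N_\R^{G_v}$. If $v$ is finite,
$N_v$ is a lattice in $N_\R^{G_v}$. If $v$ is finite and unramified in
$E$, then $N_v$ consists of the vectors
$\lambda_v(n(\varpi_v))=(\log q_v)\,n$ with $n\in N^{G_v}$.

{\rm(iii)} $T(F)$ is a discrete subgroup of $T^1$, and $T^1/T(F)$ is
compact.
\end{prop}

Embed $\R_{>0}$ in the ideles diagonally at the archimedean places. Let
$T^+\subset T(\A)$ be generated by the elements $n(r)$ with $n\in N^G$
and $r\in\R_{>0}$. Since
$\omega_w(n(r))=r^{[F:\Q]\langle w,n\rangle}$, we have
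$T(\A)=T^1\times T^+$.

\begin{dfn}
Put $\cC=T(\A)/T(F)\KK$. Let $\cU_T$ be the discrete group of unitary
characters of $\cC$ that are trivial on $T^+$.
\end{dfn}

The map $(\chi,y)\mapsto\chi\omega_{iy}$ identifies $\cU_T\times V$
with the dual group of $\cC$. Let $M_\infty$ be the dual space of
$N_\infty$; it contains $V$, embedded diagonally. On $N_\infty$, a
character $\chi\in\cU_T$ has the form
$\xi\mapsto e^{-i\langle\eta_\chi,\xi\rangle}$ with
$\eta_\chi\in M_\infty$.

\begin{lem}\label{param}
The map $(\chi,y)\mapsto\eta_\chi+y$ carries a Haar measure of
$\cU_T\times V$ to a Haar measure of a closed subgroup of $M_\infty$.
Moreover $\|\eta_\chi\|+\|y\|\ll\|\eta_\chi+y\|$.
\end{lem}

\begin{proof}
The image of $N_\infty$ in $\cC$ is an open subgroup
$N_\infty/\Lambda$. It contains the image of $T^+$, so it is cocompact
and hence of finite index. Restriction of characters therefore maps the
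dual of $\cC$ onto the closed subgroup $\Lambda^\perp\subset M_\infty$,
with finite kernel. This proves the first assertion. All $\eta_\chi$
lie in the subspace of $M_\infty$ annihilating the image of $T^+$. This
subspace meets $V$ only in $0$, which proves the second.
\end{proof}

Let $e\in N$, and let $F_e\subset E$ be the fixed field of its
stabilizer. The cocharacter $e$, followed by the norm from $F_e$ to
$F$, gives a homomorphism $\nu_e:\A_{F_e}^\times\to T(\A)$. It sends
$F_e^\times$ into $T(F)$, compact subgroups into $\KK$, and
$r\in\R_{>0}$ to $(\sum_{n\in Ge}n)(r)\in T^+$. Thus for $\chi\in\cU_T$
the Hecke character $\chi\circ\nu_e$ belongs to
$\cU_{\mathbf G_m/F_e}$. Its archimedean parameter is a linear function
of $\eta_\chi$, so
\begin{equation}\label{eta}
\|\eta_{\chi\circ\nu_e}\|\ll\|\eta_\chi\|.
\end{equation}

Write $L(s,\chi\circ\nu_e)=\prod_{v\nmid\infty}L_v(s,\chi\circ\nu_e)$,
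grouping the Euler factors by the places of $F$. If $v$ is unramified
in $E$, the primes of $F_e$ above $v$ correspond to the $G_v$-orbits
$O\subset Ge$. The prime attached to $O$ has norm $q_v^{|O|}$, and
$\nu_e$ sends its uniformizer $\varpi_v$ to $n_O(\varpi_v)$, where
$n_O=\sum_{n\in O}n$. Hence
\begin{equation}\label{euler}
L_v(s,\chi\circ\nu_e)^{-1}
=\prod_{O\subset Ge}\bigl(1-\chi(n_O(\varpi_v))\,q_v^{-|O|s}\bigr).
\end{equation}

We also need Hecke's analytic continuation and the convexity bound, in
the following form. Note that the only power of the idele norm that is
trivial on $\R_{>0}$ is the trivial character.

\begin{prop}[\cite{Rad}]\label{hecke}
Let $F'$ be a number field and $\kappa>0$. There is $\e'>0$ such that,
for all $\chi\in\cU_{\mathbf G_m/F'}$, the function
$\frac u{1+u}L(1+u,\chi)$ is holomorphic for $|\Re u|<\e'$ and
satisfies there, uniformly in $\chi$,
\[
\frac u{1+u}\,L(1+u,\chi)\ll(1+|\Im u|+\|\eta_\chi\|)^\kappa .
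\]
\end{prop}

\section{Toric varieties and heights}

We call a function on $N_\R$ \emph{piecewise linear} if it is linear on
each cone of some finite complete fan. Such a function is Lipschitz. If
$\p$ is piecewise linear and $G$-invariant, put
\begin{equation}\label{height}
H_\p(x)=\exp\sum_v\p(\lambda_v(x_v)),\qquad x\in T(\A).
\end{equation}

The variety $X$ is given by a complete regular $G$-invariant fan
$\Sigma$ in $N_\R$. Let $e_1,\dots,e_r$ represent the $G$-orbits of
primitive generators of its rays, and let $D_1,\dots,D_r$ be the
corresponding boundary divisors over $F$. The next statement is
standard for split tori \cite{Ful}, and follows in general by taking
$G$-invariants; see \cite[\S1]{BT1}.

\begin{prop}\label{toric}
The classes $[D_j]$ span $\Pic(X)_\R$ and generate the cone $\Leff$.
The linear relations among them are exactly
$\sum_j\langle w,e_j\rangle[D_j]=0$ with $w\in V$. One has
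$-[K_X]=\sum_j[D_j]$.
\end{prop}

A $G$-invariant function $\p$ that is linear on the cones of $\Sigma$
is determined by the values $\p(e_j)$, which are arbitrary. We say that
it \emph{represents} the class $\sum_j\p(e_j)[D_j]$. The height of
\cite{BT1,BT2} is given on $T(F)$ by $H_\cL=H_\p$, where $\p$
represents $[L]$. By the product formula it does not depend on the
choice of $\p$.

\begin{rem}
We have normalized $\lambda_v$ so that the product formula holds. Other
conventions at the ramified or archimedean places multiply finitely
many summands of \eqref{height} by positive constants. This does not
affect the arguments of Section 5.
\end{rem}

The following notion makes no reference to $X$.

\begin{dfn}\label{critical}
Let $\p$ be a $G$-invariant piecewise linear function, positive on
$N_\R\setminus\{0\}$, whose minimum on $N\setminus\{0\}$ is $1$. Write
the finite set $\cE=\{n\in N\mid\p(n)=1\}$ as a disjoint union of
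orbits $Ge_1,\dots,Ge_k$, and define $l_j\in V^*$ by
$l_j(w)=\langle w,e_j\rangle$. We call $\p$ \emph{critical} if there is
a relation $\sum c_jl_j=0$ with all $c_j>0$. We then write $b(\p)\ge1$
for the dimension of the space of all relations among $l_1,\dots,l_k$.
\end{dfn}

\begin{prop}\label{reduce}
If $[L]$ lies in the interior of $\Leff$, then $a(L)>0$, and $a(L)[L]$
is represented by a critical function $\p$ with $b(\p)=b(L)$.
\end{prop}

\begin{proof}
If $[K_X]$ were in $\Leff$, some $w\in V$ would be positive on all rays
of $\Sigma$, which is impossible for a complete fan. So the closed set
$\{a\mid a[L]+[K_X]\in\Leff\}$ contains no $a\le0$. It contains all
large $a$. Hence $a(L)>0$, and $a(L)[L]+[K_X]$ lies in the relative
interior of a proper face $\Phi$ of $\Leff$.

Number the divisors so that $[D_j]\notin\Phi$ exactly when $j\le k$;
then $k\ge1$. The remaining classes generate $\Phi$, so
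\[
a(L)[L]+[K_X]=\sum_{j>k}\mu_j[D_j]\quad\text{with all }\mu_j>0 .
\]
Thus $a(L)[L]$ is represented by the function $\p$ with $\p(e_j)=1$ for
$j\le k$ and $\p(e_j)=1+\mu_j$ for $j>k$. Since $\Sigma$ is regular,
each $n\in N\setminus\{0\}$ is a nonnegative integral combination of
the primitive generators of a cone. So $\p(n)\ge1$, with equality
exactly on $Ge_1\cup\dots\cup Ge_k$.

By Proposition \ref{toric}, taking values on $[D_1],\dots,[D_k]$
identifies the linear forms on $\Pic(X)_\R$ that vanish on $\Phi$ with
the relations among $l_1,\dots,l_k$. The space of relations therefore
has dimension $b(L)$. A form that is nonnegative on $\Leff$ and cuts
out $\Phi$ gives a relation with all coefficients positive.
\end{proof}

\begin{lem}\label{subtorus}
Let $\p$ be critical, and let $T'\subset T$ be the subtorus whose
cocharacter lattice $N'$ is the intersection of $N$ with the real span
of $\cE$. Then $\p'=\p|_{N'_\R}$ is critical, $b(\p')=b(\p)$, and
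$H_{\p'}=H_\p$ on $T'(F)$. The forms $l'_j$ attached to $\p'$ span the
dual of the space $V'$ attached to $T'$.
\end{lem}

\begin{proof}
The maps $\lambda_v$ for $T'$ are restrictions of those for $T$, so the
heights agree. The set $\cE$ is the same for $\p$ and $\p'$. So are the
relations, because $\sum_jc_jl_j=0$ means that
$\sum_jc_j\sum_{\tau\in G}\tau e_j=0$. Finally, a $G$-invariant linear
form on $N'_\R$ that vanishes at $e_1,\dots,e_k$ vanishes on $\cE$, and
is therefore zero.
\end{proof}

\section{The pole of the height zeta function}

\begin{theo}\label{zeta}
Let $T$ be a torus over $F$, $\p$ a critical function and $b=b(\p)$.
The series $Z_\p(s)=\sum_{x\in T(F)}H_\p(x)^{-s}$ converges absolutely
for $\Re s>1$. The function $(s-1)^bZ_\p(s)$ extends holomorphically to
a half-plane $\Re s>1-\delta$, $\delta>0$, and is positive at $s=1$.
\end{theo}

Theorem \ref{main} follows at once: with $\p$ as in Proposition
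\ref{reduce}, we have $Z(T,\cL,s)=Z_\p(s/a(L))$.

We use the notation of Section 2 for the forms $l_j$ of Definition
\ref{critical}, and write $H=H_\p$ and $\chi_j=\chi\circ\nu_{e_j}$.
Give $T(\A)$ the Haar measure that induces Lebesgue measure on
$N_\infty$ and counting measure on $\bigoplus_{v\nmid\infty}N_v$.

Choose $\beta\in(1,2]$ with $\p\ge\beta$ on
$N\setminus(\cE\cup\{0\})$, and then $\rho\in(1/\beta,1)$. Since
$\p(\xi)\gg\|\xi\|$, we can take $\e>0$ so small that
\begin{equation}\label{rho}
\Re\bigl((1+z)\p(\xi)+\langle w,\xi\rangle\bigr)\ge\rho\,\p(\xi)
\qquad\bigl((z,w)\in\Omega_\e,\ \xi\in N_\R\bigr).
\end{equation}
In particular $\Re(1+u_j)\ge\rho$. We also take $\e$ so small that
Proposition \ref{hecke}, with $\kappa=1/(2k)$, applies to each
$L(1+u_j,\chi_j)$ on $\Omega_\e$.

For $\chi\in\cU_T$ and $(z,w)\in\Omega_\e$, the local integrals of
$H^{-1-z}\chi\omega_w$ are
\begin{align*}
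\hat H_v(\chi;z,w)&=\sum_{\xi\in N_v}\chi(\xi)\,
e^{-(1+z)\p(\xi)-\langle w,\xi\rangle}\qquad(v\nmid\infty),\\
\hat H_\infty(\chi;z,w)&=\int_{N_\infty}
e^{-(1+z)\p_\infty(\xi)-\langle w+i\eta_\chi,\xi\rangle}\,d\xi ,
\end{align*}
where $\p_\infty(\xi)=\sum_{v\mid\infty}\p(\xi_v)$. By \eqref{rho},
each of them is holomorphic and bounded on $\Omega_\e$, uniformly in
$\chi$.

\begin{lem}\label{finite}
The product
\[
Q_\chi(z,w)=\prod_{v\nmid\infty}\Bigl(\hat H_v(\chi;z,w)
\prod_{j=1}^kL_v(1+u_j,\chi_j)^{-1}\Bigr)
\]
converges absolutely to a holomorphic function on $\Omega_\e$, bounded
uniformly in $\chi$. For the trivial character, $Q_1(0,0)>0$.
\end{lem}

\begin{proof}
Each factor is holomorphic and bounded uniformly in $\chi$, and is
positive for $\chi=1$, $(z,w)=(0,0)$. As $\rho\beta>1$, it suffices to
show that the factor at an unramified $v$ is $1+O(q_v^{-\rho\beta})$,
uniformly in all variables. Put
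\[
\alpha_v=\sum_{j=1}^k\ \sum_{n\in Ge_j\cap N^{G_v}}
\chi(n(\varpi_v))\,q_v^{-1-u_j}=O(q_v^{-\rho}).
\]
In $\hat H_v$ write $\xi=(\log q_v)\,n$ with $n\in N^{G_v}$. The terms
with $n\in\cE\cup\{0\}$ add up to $1+\alpha_v$. By \eqref{rho}, the
others contribute at most
\[
q_v^{-\rho\beta}\sum_{n\in N}2^{-\rho(\p(n)-\beta)}
\ll q_v^{-\rho\beta}.
\]
On the other hand, \eqref{euler} gives
$\prod_jL_v(1+u_j,\chi_j)^{-1}=1-\alpha_v+O(q_v^{-2\rho})$. Multiply
the two expansions and use $\beta\le2$.
\end{proof}

Define holomorphic functions on $\Omega_\e$ by
\[
f_\chi(z,w)=\hat H_\infty(\chi;z,w)\,Q_\chi(z,w)
\prod_{j=1}^k\frac{u_j}{1+u_j}\,L(1+u_j,\chi_j).
\]
Dedekind zeta functions have positive residue at $1$, so $f_1(0,0)>0$.

Let $0<\Re z<\e$. Lemma \ref{finite}, applied with $\chi=1$ at the
point $(\Re z,0)$, shows that $H^{-1-z}$ is integrable on $T(\A)$. Its
Fourier transform is then the product of the local integrals:
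\begin{equation}\label{fourier}
\int_{T(\A)}H^{-1-z}\,\chi\omega_{iy}
=f_\chi(z,iy)\prod_{j=1}^k\Bigl(1+\frac1{u_j(z,iy)}\Bigr).
\end{equation}

\begin{lem}\label{dominated}
The functions $f_\chi$ and $f=\sum_{\chi\in\cU_T}f_\chi$ are dominated,
and $f_1$ is bounded when $z$ is bounded. For $0<\Re z<\e$, the
function \eqref{fourier} is integrable on $\cU_T\times V$.
\end{lem}

\begin{proof}
Let $|z|\le R$ and put $\eta=\eta_\chi+\Im w$. Fix a complete
simplicial fan in $N_\infty$ on whose cones $\p_\infty$ is linear, and
let $\Psi$ be the function on $M_\infty$ attached to it in the
appendix. By \eqref{rho}, Proposition \ref{arch} applies to
$\phi=(1+z)\p_\infty+\Re w$ and gives
\[
\hat H_\infty(\chi;z,w)\ll_R(1+\|\eta\|)^{-1/2}\,\Psi(\eta).
\]
By Proposition \ref{hecke}, \eqref{eta} and Lemma \ref{param}, the
product over $j$ in the definition of $f_\chi$ is
$\ll_R(1+\|\eta\|)^{1/2}$. With Lemma \ref{finite} we obtain, uniformly
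in $\chi$,
\[
|f_\chi(z,w)|\ll_R\Psi(\eta_\chi+\Im w).
\]
By Lemma \ref{param} and Proposition \ref{psi}, the function
$\sum_\chi\Psi(\eta_\chi+y)$ is integrable on $V$. In particular this
series converges for some $y$. It then converges locally uniformly,
because bounded translations change $\Psi$ by a bounded factor. So $f$
is holomorphic. As $\Psi$ is bounded, all the assertions follow.
\end{proof}

Since $\p$ is Lipschitz, for every compact set $Y\subset T(\A)$ there
is $C_Y\ge1$ such that
\begin{equation}\label{translate}
C_Y^{-1}H(x)\le H(xt)\le C_YH(x)\qquad(x\in T(\A),\ t\in Y).
\end{equation}

\begin{lem}[Poisson formula]\label{poisson}
With a suitable normalization of $dy$, we have for $0<\Re z<\e$ and
$t\in T^1$
\[
\Theta_z(t):=\sum_{x\in T(F)}H(xt)^{-1-z}
=\sum_{\chi\in\cU_T}S(f_\chi;z)\,\chi(t)^{-1}.
\]
Both series converge absolutely.
\end{lem}

\begin{proof}
As $H^{-1-z}$ is integrable, the first series converges absolutely for
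almost all $t\in T(\A)$. By \eqref{translate} it does so for all $t$,
locally uniformly. Thus $\Theta_z$ is a continuous integrable function
on $\cC$. Its Fourier transform is \eqref{fourier}, which is integrable
by Lemma \ref{dominated}. Apply Fourier inversion on $\cC$, and note
that $\omega_{iy}(t)=1$ for $t\in T^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}]
Take $t=1$ in Lemma \ref{poisson}. Since $H\ge1$, the series $Z_\p(s)$
converges absolutely in the whole half-plane $\Re s>1$, and
\[
Z_\p(1+z)=S(f;z)\qquad(0<\Re z<\e).
\]
By Lemma \ref{dominated} and Theorem \ref{cont}, $z^bZ_\p(1+z)$ extends
holomorphically to $\Re z>-\delta$.

It remains to bound $z^bZ_\p(1+z)$ from below by a positive constant as
$z\to0^+$. For real $z$ all terms of the series are positive, so we may
replace $T$ by the subtorus $T'$ of Lemma \ref{subtorus}. This does not
change $b$. We may therefore assume that $l_1,\dots,l_k$ span $V^*$.

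By Lemma \ref{poisson} and orthogonality of characters, $S(f_1;z)$ is
the mean value of $\Theta_z$ on the compact group $T^1/T(F)$. Choose a
compact set $Y\subset T^1$ that maps onto this group. For $0<z<\e$,
\eqref{translate} gives
\[
S(f_1;z)\le\sup_{t\in Y}\Theta_z(t)\le C_Y^{1+\e}\,Z_\p(1+z).
\]
By Theorem \ref{limit}, $z^bS(f_1;z)$ has a positive limit as
$z\to0^+$. This proves Theorem \ref{zeta}, and with it Theorem
\ref{main}.
\end{proof}

\section{Appendix: Fourier integrals over simplicial cones}

The estimate below goes back to \cite[Proposition 2.3.2]{BT1} and
\cite{CLT}. We include a proof.

Let $W$ be a real vector space of finite dimension with a complete
simplicial fan, and fix a generator $e$ of each ray. For $\eta\in W^*$
put
\[
\Psi(\eta)=(1+\|\eta\|)^{-1/2}\sum_\sigma\prod_{e\in\sigma}
\frac1{1+|\langle\eta,e\rangle|},
\]
where $\sigma$ runs over the maximal cones and $e$ over their
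generators. If $W=0$, then $\Psi=1$ and both statements below are
trivial.

\begin{prop}\label{arch}
Let $C\ge1$. Let $\phi:W\to\CC$ be linear on each cone of the fan, with
$\Re\phi(e)\ge1/C$ and $|\phi(e)|\le C$ for all generators $e$. Then
\[
\int_We^{-\phi(\xi)-i\langle\eta,\xi\rangle}\,d\xi
\ll_C(1+\|\eta\|)^{-1/2}\,\Psi(\eta).
\]
\end{prop}

\begin{proof}
Write the integral as $J=\sum_\sigma J_\sigma$, where $J_\sigma$ is the
integral over $\sigma$. For a constant $c_\sigma>0$ we have
\[
J_\sigma=c_\sigma\prod_{e\in\sigma}
\frac1{\phi(e)+i\langle\eta,e\rangle}
\ll_C\prod_{e\in\sigma}\frac1{1+|\langle\eta,e\rangle|}.
\]
Let $m_\sigma\in W^*_\CC$ be the linear form equal to $\phi$ on
$\sigma$. The integrand is Lipschitz and decays exponentially together
with its gradient, so the gradient has integral zero. This means that
$\sum_\sigma(m_\sigma+i\eta)J_\sigma=0$, that is,
$iJ\eta=-\sum_\sigma J_\sigma m_\sigma$. Hence
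$(1+\|\eta\|)\,|J|\ll_C\sum_\sigma|J_\sigma|$, as required.
\end{proof}

\begin{prop}\label{psi}
The function $\Psi$ is bounded, and $\Psi(\eta+\eta')\asymp\Psi(\eta)$
uniformly for $\eta'$ in a bounded set. It is integrable over every
closed subgroup $\Gamma\subset W^*$ with respect to a Haar measure
$\mu$ of $\Gamma$.
\end{prop}

\begin{proof}
The first two assertions are clear from the definition. The term of
$\Psi$ indexed by $\sigma$ is
\[
\ll\prod_{e\in\sigma}(1+|\langle\eta,e\rangle|)^{-1-1/(2\dim W)},
\]
and the generators of $\sigma$ form a basis of $W$. So $\Psi$ is
integrable on $W^*$. By translation invariance, the intersections of
$\Gamma$ with balls of radius $1$ have bounded $\mu$-measure. Therefore
\[
\int_\Gamma\Psi\,d\mu
\ll\int_\Gamma\int_{\|\eta-\gamma\|\le1}\Psi(\eta)\,d\eta\,d\mu(\gamma)
\ll\int_{W^*}\Psi(\eta)\,d\eta<\infty .\qedhere
\]
\end{proof}

\end{document}
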